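\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\bd}{\partial}
\newcommand{\pp}{\mathbin{\widehat{\otimes}}}
\newcommand{\px}{\mathbin{\widehat{\times}}}
\newcommand{\NS}{N_{\Delta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cubical quasicategories via nerves of preorders}
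\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doherty, Kapulkin, Lindsey and Sattler that cubical quasicategories are the fibrant objects of a model structure on cubical sets, that the weak equivalences between them are the DK-equivalences, and that triangulation is a Quillen equivalence to the Joyal model structure.
All three parts rest on one criterion for a map into the cubical nerve of a preorder to be inner anodyne.
The argument is the same with two, one, or no connections.
\end{abstract}

\maketitle

\section*{Introduction}

Joyal's model structure \cite{Joy09} presents $(\infty,1)$-categories as simplicial sets in which inner horns can be filled.
Doherty, Kapulkin, Lindsey and Sattler \cite{DKLS24} found its cubical counterpart, in which the horns are replaced by open boxes with one prescribed edge degenerate.
The purpose of this paper is to give a simpler proof of their main theorem (see Theorems~\ref{thm:model}, \ref{thm:comparison} and~\ref{thm:DK}).

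\begin{theorem*}
Let $\cSet$ be the category of cubical sets with both connections, with either one, or with none.
There is a model structure on $\cSet$ such that:
\begin{itemize}
  \item a map is a cofibration exactly when it is a monomorphism;
  \item an object is fibrant exactly when every inner open box in it has a filler;
  \item a map between fibrant objects is a weak equivalence exactly when it is a DK-equivalence.
\end{itemize}
Triangulation $T \colon \cSet \to \sSet$ is a left Quillen equivalence from this model structure to the Joyal model structure.
\end{theorem*}

Let us compare the two proofs.
In \cite{DKLS24}, a model structure is first built on marked cubical sets and then transferred, and its fibrant objects are identified by a filling theorem for special open boxes.
The comparison with simplicial sets uses a theory of cubical cones and the construction of coherent families of composites, subject to eight identities.
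It requires at least one connection.
It was extended to $(\infty,n)$-categories in \cite{DKM23}, and Doherty \cite{Doh23} deduced the case without connections from that extension by a further combinatorial analysis.

We use none of these constructions, and we never compute with cubical identities.
In their place stands Theorem~\ref{thm:criterion}.
It says that a monomorphism from a cubical set $A$ to the nerve of a preorder, bijective on vertices, is inner anodyne as soon as every vertex $p$ is initial in the part of $A$ lying above $p$.
The proof does not list the open boxes to be filled.
It takes an arbitrary fibrant replacement of $A$ and shows, using one open box for each lifting problem, that this replacement maps to the nerve by a trivial fibration.

The criterion is applied three times.
For the product of the invertible interval with $\Box^1$, it identifies the fibrant objects.
For the cubes $\Box^n$, it supplies the homotopies needed to recognize DK-equivalences.
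Finally, it shows that the colimit-preserving functor sending $\Delta^n$ to the cubical nerve of $[n]$ is a homotopy inverse of $T$.
A proof through a functor $F$ with $FT$ naturally equivalent to the identity is contemplated in \cite[Sec.~5]{DKLS24}, whose authors report that they did not find a suitable $F$.

Several ingredients have earlier sources.
The cubical notions in the theorem, the prism argument in Proposition~\ref{prop:T}, and the plan of collapsing two opposite faces in Lemma~\ref{lem:boundaries} come from \cite{DKLS24}.
The work closest to ours is Doherty's \cite{Doh24}.
It shows, by explicit open box fillings, that the units of adjunctions between various categories of cubical sets are trivial cofibrations.
Corollary~\ref{cor:cube} and the equivalence $\id \Rightarrow M$ of Section~\ref{sec:comparison} are statements of that kind, and we claim only the method of proof.
The cubical nerves of the posets $[n]$, and the fact that $[n]$ is a retract of $[1]^n$, are familiar from the study of cubical sets with all monotone maps \cite{KV20,SW21,HR22}.
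Filling spheres that start at an initial vertex is an idea of Joyal \cite{Joy02}.

Section~\ref{sec:background} states the results that we take from the literature: the Eilenberg--Zilber lemma for cubes, Cisinski's existence theorem, and standard facts about model categories and simplicial quasicategories.
No result of \cite{DKLS24} is assumed, and neither is the simplicial characterization of DK-equivalences.
Section~\ref{sec:initial} proves the criterion.
We construct the model structure in Section~\ref{sec:model}, compare it with Joyal's in Section~\ref{sec:comparison}, and treat mapping spaces in Section~\ref{sec:DK}.

\section{Cubical sets and model categories}\label{sec:background}

\subsection{Box categories and the geometric product}

Throughout, $\Box$ is one of four categories of posets with objects $[1]^n$, $n \geq 0$.
Its maps are generated by the face maps (inserting a constant coordinate), the degeneracies (deleting a coordinate), and both, one, or neither of the two families of connections (replacing two adjacent coordinates by their maximum, or by their minimum).
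We write $\cSet$ for the category of presheaves on $\Box$, and $\Box^n$ for the representables.

A \emph{face} of $\Box^n$ is a subcube obtained by fixing some coordinates; the $(i,\eps)$-face is given by $x_i = \eps$.
The boundary $\bd\Box^n$ is the union of the proper faces, with inclusion $b_n \colon \bd \Box^n \to \Box^n$.
The open box $\sqcap^n_{i,\eps}$ is the union of the proper faces other than the $(i,\eps)$-face.
We call $(0,\dots,0)$ and $(1,\dots,1)$ the \emph{first} and \emph{last} vertices of a cube.
The \emph{full subcomplex} on a set of vertices consists of the cubes all of whose vertices lie in that set.

Call a map of $\Box$ \emph{interior} if none of its coordinates is constant.
The interior maps are the composites of degeneracies and connections; they have sections, and every map is uniquely an interior map followed by a face inclusion \cite{GM03}.
The Eilenberg--Zilber lemma holds in all four cases \cite{Cam23}: every cube of a cubical set is uniquely of the form $x\varphi$ with $x$ non-degenerate and $\varphi$ interior.
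Consequently the monomorphisms are the saturation of the maps $b_n$.

The \emph{geometric product} $\otimes$ is the biclosed monoidal structure on $\cSet$ extending $\Box^m \otimes \Box^n = \Box^{m+n}$.
We write $Z^A$ for the value at $Z$ of the right adjoint of $- \otimes A$, and $\pp$ for the pushout product.
The unit $\Box^0$ is terminal, so there is a natural map $X \otimes Y \to X \times Y$.

\begin{lemma}\label{lem:tensor}
The map $X \otimes Y \to X \times Y$ is a monomorphism, and for subcomplexes $A \subseteq X$ and $B \subseteq Y$ we have $A \otimes B = (X \otimes Y) \cap (A \times B)$.
\end{lemma}

\begin{proof}
Every cube of $X \otimes Y$ has the form $(x \otimes y)\varphi$.
If $\dim x + \dim y$ is chosen minimal, then $x$ and $y$ are non-degenerate and $\varphi$ is interior.
The image of this cube in $X \times Y$ is $(x\varphi', y\varphi'')$, where $\varphi'$ and $\varphi''$ are the two components of $\varphi$.
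These are interior, so the image determines $x$, $y$ and $\varphi$.
They also have sections, so the image lies in $A \times B$ only if $x \in A$ and $y \in B$.
\end{proof}

Hence the pushout product of $A \subseteq X$ and $B \subseteq Y$ is the inclusion of the union $A \otimes Y \cup X \otimes B$ into $X \otimes Y$.
In particular,
\begin{equation}\label{eq:boxes}
b_m \pp b_n = b_{m+n}, \qquad
(\sqcap^n_{i,\eps} \to \Box^n) = b_{i-1} \pp (\{1-\eps\} \to \Box^1) \pp b_{n-i}.
\end{equation}

For a preorder $P$, let $\NS P$ be its simplicial nerve and $NP$ its \emph{cubical nerve}, whose $n$-cubes are all monotone maps $[1]^n \to P$.
A map $A \to NP$ is the same as a function $A_0 \to P$ that is monotone along each edge of $A$.
Let $E$ be the preorder $\{0 \leq 1 \leq 0\}$, and put $J = NE$.

\emph{Triangulation} $T \colon \cSet \to \sSet$ is the colimit-preserving functor with $T\Box^n = \NS([1]^n) = (\Delta^1)^n$.
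Its right adjoint $U$ satisfies $U\NS P = NP$.
We have $T(X \otimes Y) \cong TX \times TY$, since both sides preserve colimits in each variable and agree on representables.
Thus $Tb_n$ is the $n$-fold pushout product of $\bd\Delta^1 \to \Delta^1$, and $T$ preserves monomorphisms.
The \emph{fundamental category} $\tau_1 X = \tau_1 TX$ is generated by the edges of $X$, with degenerate edges as identities and with all squares commuting.

\subsection{Model categories}

The following is \cite[Thm.~1.3.22, Prop.~1.3.36]{Cis06} (see also \cite[Thm.~2.4.19]{Cis19}) for the cylinder $I \otimes -$, which satisfies the exactness axioms by Lemma~\ref{lem:tensor}.

\begin{theorem}[Cisinski]\label{thm:cisinski}
Let $I$ be a cubical set with two distinct vertices $0$ and $1$, and let $S$ be a set of monomorphisms.
Suppose that the saturation of $S$ contains $(\{e\} \to I) \pp i$ for $e = 0,1$ and every monomorphism $i$, and is closed under $(\{0,1\} \to I) \pp -$.
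Then $\cSet$ has a cofibrantly generated model structure in which the cofibrations are the monomorphisms, the maps of $S$ are weak equivalences, and $I \otimes X$ is a cylinder object for $X$.
Its fibrant objects, and the fibrations between them, are characterized by the right lifting property against $S$. \qed
\end{theorem}

\begin{example}\label{ex:kan}
By \eqref{eq:boxes}, we may take $I = \Box^1$ and let $S$ consist of all open box inclusions.
This gives the Grothendieck model structure.
Its fibrant objects are the \emph{Kan complexes}, and between these the fibrations are the \emph{Kan fibrations} and the weak equivalences are the homotopy equivalences.
So a Kan fibration between Kan complexes that is a homotopy equivalence is a trivial fibration.
\end{example}

\begin{proposition}[{\cite[Lem.~7.14, Prop.~7.15]{JT07}}]\label{prop:JT}
A cofibration in a model category is trivial if it lifts against all fibrations between fibrant objects.
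An adjunction between model categories is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects. \qed
\end{proposition}

So if the fibrant objects of the source and the fibrations between them are characterized by lifting against a set $S$, then a left adjoint that preserves cofibrations and sends $S$ to trivial cofibrations is left Quillen.

\begin{lemma}\label{lem:cells}
Let $F$ and $G$ be functors from $\cSet$ or $\sSet$ to a model category that preserve colimits and send monomorphisms to cofibrations.
A natural transformation $F \Rightarrow G$ that is a weak equivalence on representables is a weak equivalence on all objects.
\end{lemma}

\begin{proof}
An $n$-dimensional object is obtained from its $(n-1)$-skeleton by attaching representables along their boundaries, which have dimension less than $n$.
The gluing lemma and induction therefore settle the finite-dimensional case.
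A general object is the colimit of its skeleta, and colimits of sequences of cofibrations between cofibrant objects preserve weak equivalences.
\end{proof}

\subsection{Simplicial quasicategories}

The category $\sSet$ always carries the Joyal model structure.
We use the following facts, for which see \cite[Sec.~1, Thm.~2.2]{Joy02}, \cite{Joy09} or \cite[Ch.~3]{Cis19}.
\begin{enumerate}
\item[(J1)] The cofibrations are the monomorphisms and the fibrant objects are the quasicategories.
The fibrations between these are characterized by lifting against the inner horn inclusions and $\{0\} \to \NS E$, which are trivial cofibrations.
The functor $\tau_1$ sends weak equivalences to equivalences of categories.
\item[(J2)] An edge of a quasicategory $W$ that is invertible in $\tau_1 W$ extends to a map $\NS E \to W$.
If $\tau_1 W$ is a groupoid, then $W$ is a Kan complex.
\item[(J3)] An inner fibration between quasicategories lifts against $\Lambda^n_0 \to \Delta^n$, $n \geq 2$, whenever the edge $01$ of the horn is invertible; dually for $\Lambda^n_n$.
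\end{enumerate}
By (J2), a weakly contractible simplicial set whose fundamental category is a groupoid is weakly equivalent to $\Delta^0$ in the Joyal model structure: its fibrant replacement by inner horn fillings is a contractible Kan complex.

\section{Initial vertices in cubical sets}\label{sec:initial}

In this section we prove the criterion on which the rest of the paper depends.
No model structure is involved.

\subsection{Inner anodyne maps}

\begin{definition}
The \emph{critical edge} of $\sqcap^n_{i,\eps}$, $n \geq 2$, is the edge in direction $i$ on which all other coordinates equal $1-\eps$.
An \emph{inner open box} in $X$ is a map $\sqcap^n_{i,\eps} \to X$ sending the critical edge to a degenerate edge.
The \emph{inner open box inclusions} are obtained from the maps $\sqcap^n_{i,\eps} \to \Box^n$ by collapsing the critical edge.
Their saturation is the class of \emph{inner anodyne maps}, and the maps with the right lifting property against them are the \emph{inner fibrations}.
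A \emph{cubical quasicategory} is a cubical set in which every inner open box has a filler.
\end{definition}

An open box of dimension at least $2$ contains all vertices of its cube.
So inner anodyne maps are bijective on vertices, and full subcomplexes of cubical quasicategories are cubical quasicategories.
The nerve of a preorder is a cubical quasicategory.
Indeed, an open box contains all edges of its cube unless $n = 2$, and in that case degeneracy of the critical edge gives the required inequality along the missing edge.

\begin{lemma}\label{lem:pp}
If $i$ is a monomorphism and $j$ is inner anodyne, then $i \pp j$ and $j \pp i$ are inner anodyne.
\end{lemma}

\begin{proof}
We may assume that $i = b_m$ and that $j$ is an inner open box inclusion.
By \eqref{eq:boxes}, the pushout product of $b_m$ with an open box inclusion, in either order, is an open box inclusion.
Its critical edge is the product of a vertex with the original critical edge.
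So $i \pp j$ and $j \pp i$ are pushouts of open box inclusions along inner open boxes.
\end{proof}

By adjunction, if $X \to Y$ is an inner fibration between cubical quasicategories and $A \to B$ is a monomorphism, then
\begin{equation}\label{eq:power}
X^B \longrightarrow X^A \times_{Y^A} Y^B
\end{equation}
is again an inner fibration between cubical quasicategories.
The same holds for the other internal hom.

\subsection{Initial vertices}

A \emph{homotopy} from $h_0$ to $h_1$ is a map $h \colon \Box^1 \otimes A \to Z$ restricting to $h_t$ on $\{t\} \otimes A$.
It is \emph{stationary} at a vertex $a$ if it sends $\Box^1 \otimes \{a\}$ to a degenerate edge.
We write $f \leadsto_a g$ if there is a homotopy from $f$ to $g$ that is stationary at $a$.

If $Z$ is a cubical quasicategory, then $\leadsto_a$ is transitive.
Indeed, the homotopies in question are the edges in a fibre of the evaluation map $Z^A \to Z$ at $a$.
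This fibre is a cubical quasicategory by \eqref{eq:power}, so two consecutive edges in it can be composed by filling a $2$-dimensional inner open box.

\begin{definition}
A vertex $a$ of a cubical set $A$ is \emph{initial} if $\const_{u(a)} \leadsto_a u$ for every map $u$ from $A$ to a cubical quasicategory.
\end{definition}

For example, $a$ is initial if $\const_a \leadsto_a \id_A$.
This applies to a vertex $p$ of $NP$ satisfying $p \leq x$ for all $x \in P$, by the homotopy $(0,x) \mapsto p$, $(1,x) \mapsto x$.
In particular, both vertices of $J$ are initial.

\begin{lemma}\label{lem:initial}\leavevmode
\begin{enumerate}
\item Let $a$ be initial in a subcomplex $B \subseteq A$, and let $r \colon A \to B$ fix $a$.
If $ur \leadsto_a u$ for every map $u$ from $A$ to a cubical quasicategory, then $a$ is initial in $A$.
\item If $a$ is initial in $A$ and $b$ is initial in $B$, then $(a,b)$ is initial in $A \otimes B$.
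\item If $a$ is initial in $A$ and $b$ is initial in $B$, then $a$ is initial in the wedge $A \vee B$ obtained by gluing $b$ to any vertex of $A$.
\item The first vertex of $\Box^n$ is initial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ denote a map to a cubical quasicategory $Z$.

(1) Precomposing $\const_{u(a)} \leadsto_a u|_B$ with $r$ gives $\const_{u(a)} \leadsto_a ur$.
Now use transitivity.

(2) Let $r$ be the projection onto $\{a\} \otimes B$.
Applying the initiality of $a$ to the adjoint $A \to Z^B$ of $u$ gives a homotopy from $ur$ to $u$ that is constant on $\{a\} \otimes B$.
Now apply (1).

(3) Let $r \colon A \vee B \to A$ collapse $B$.
The constant homotopy on $u|_A$ and a homotopy $\const_{u(b)} \leadsto_b u|_B$ glue to give $ur \leadsto_a u$.
Now apply (1).

(4) The case $n = 0$ is trivial, so by (2) we may assume $n = 1$.
Consider the map $\sqcap^2_{2,1} \to Z$ whose $(1,1)$-face is $u$ and whose other two faces are degenerate at $u(0)$.
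Its critical edge is the $(1,0)$-face, so it has a filler.
The filler witnesses $\const_{u(0)} \leadsto_0 u$.
\end{proof}

\subsection{Recognizing nerves of preorders}

Given a map $A \to NP$ that is bijective on vertices, we identify $A_0$ with $P$.
We write $A_{\geq p}$ for the full subcomplex on the vertices $x \geq p$.
A cube lies in $A_{\geq p}$ if and only if its first vertex does.

\begin{theorem}\label{thm:criterion}
Let $P$ be a preorder and let $f \colon A \to NP$ be bijective on vertices.
Suppose that every $p \in P$ is initial in $A_{\geq p}$.
Then $f$ is an inner anodyne map followed by a trivial fibration.
If $f$ is a monomorphism, it is inner anodyne.
\end{theorem}

\begin{proof}
Use the small object argument to factor $f$ as $A \to Z \to NP$, where $Z$ is obtained from $A$ by successively filling inner open boxes and $Z \to NP$ is an inner fibration.
Then $Z$ is a cubical quasicategory with vertex set $P$.

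We first check that $A_{\geq p} \to Z_{\geq p}$ is inner anodyne.
Filling an inner open box by a cube $c$ adjoins the cubes $c\varphi$, where $\varphi$ is a cube of $\Box^n$ outside $\sqcap^n_{i,\eps}$.
Such a $\varphi$ is non-constant in each coordinate $j \neq i$, and is not constantly $1-\eps$ in coordinate $i$.
So either $\varphi$ starts at the first vertex of $\Box^n$, or $\eps = 1$ and $\varphi$ starts at the other end of the critical edge.
As $c$ collapses that edge, all the new cubes have the same first vertex as $c$.
Hence the filling either takes place entirely above $p$ or adds nothing above $p$, which proves the claim.

Since $p$ is initial in $A_{\geq p}$, there is a homotopy $\Box^1 \otimes A_{\geq p} \to Z_{\geq p}$ from $\const_p$ to the inclusion, stationary at $p$.
By Lemma~\ref{lem:pp}, applied to $b_1$ and $A_{\geq p} \to Z_{\geq p}$, it extends to a homotopy
\[ H^p \colon \Box^1 \otimes Z_{\geq p} \to Z_{\geq p} \]
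from $\const_p$ to the identity.

We now show that $Z \to NP$ lifts against every $b_n$.
For $n = 0$ this is surjectivity on vertices.
For $n \geq 1$, consider a lifting problem given by $u \colon \bd\Box^n \to Z$ and $v \colon \Box^n \to NP$, and let $p$ be the first vertex of $v$.
Then $u$ lands in $Z_{\geq p}$.
The homotopy $H^p \circ (\Box^1 \otimes u)$ and the constant $n$-cube at $p$ define a map
\[ \sqcap^{n+1}_{1,1} = \Box^1 \otimes \bd\Box^n \cup \{0\} \otimes \Box^n \longrightarrow Z. \]
Its critical edge is degenerate, because $H^p$ is stationary at $p$.
The $(1,1)$-face of a filler extends $u$.
It lies over $v$, since cubes of $NP$ are determined by their vertices.

If $f$ is a monomorphism, it lifts against $Z \to NP$ and is therefore a retract of $A \to Z$.
\end{proof}

\begin{corollary}\label{cor:cube}
The inclusion $\Box^n \to N([1]^n)$ is inner anodyne.
\end{corollary}

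\begin{proof}
Each $(\Box^n)_{\geq p}$ is a face with first vertex $p$, so Lemma~\ref{lem:initial}(4) applies.
\end{proof}

\section{The cubical Joyal model structure}\label{sec:model}

We now apply Cisinski's theorem directly to unmarked cubical sets, with $J$ as the interval.
Write $\delta_e \colon \{e\} \to J$, $e = 0,1$, for the two vertex inclusions.

\begin{theorem}\label{thm:model}
There is a cofibrantly generated model structure on $\cSet$ whose cofibrations are the monomorphisms and whose fibrant objects are the cubical quasicategories.
A map between fibrant objects is a fibration if and only if it is an inner fibration and lifts against $\delta_0$ and $\delta_1$.
The inner anodyne maps and the maps $\delta_e \pp i$, for $i$ a monomorphism, are trivial cofibrations, and $J \otimes X$ is a cylinder object for $X$.
\end{theorem}

The only point to be checked is the following.

\begin{lemma}\label{lem:J}
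If $m + n \geq 1$, then $b_m \pp \delta_e \pp b_n$ lifts against every inner fibration between cubical quasicategories.
\end{lemma}

\begin{proof}
By \eqref{eq:power} and its analogue for the other internal hom, the maps with this lifting property are closed under pushout product with monomorphisms on either side.
By \eqref{eq:boxes}, it is thus enough to treat $\delta_e \pp b_1$ and $b_1 \pp \delta_e$.
We treat the first; for the second, exchange the two factors throughout.

Put $P = E \times [1]$.
The map in question is the first of the inclusions
\[ A = J \otimes \bd\Box^1 \cup \{e\} \otimes \Box^1 \ \subseteq\ B = J \otimes \Box^1 \ \subseteq\ NP, \]
the second being given by Lemma~\ref{lem:tensor}.
Both $A$ and $B$ satisfy the hypothesis of Theorem~\ref{thm:criterion}.
For $p = (d,1)$, we have $A_{\geq p} = B_{\geq p} \cong J$.
For $p = (d,0)$, we have $A_{\geq p} = A$ and $B_{\geq p} = B$.
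This vertex is initial in $B$ by Lemma~\ref{lem:initial}(2), and in $A = (J \vee \Box^1) \vee J$ by two applications of Lemma~\ref{lem:initial}(3).
So $A \to NP$ and $B \to NP$ are inner anodyne.

Now consider a lifting problem for $A \to B$ against an inner fibration $X \to Y$ between cubical quasicategories.
Extend $B \to Y$ to $NP$, solve the resulting problem for $A \to NP$, and restrict the solution to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $S$ consist of the inner open box inclusions and the maps $b_m \pp \delta_e \pp b_n$ for $m,n \geq 0$.
By \eqref{eq:boxes} and Lemma~\ref{lem:pp}, the saturation of $S$ is closed under pushout product with monomorphisms on either side.
It contains $\delta_e$, which is the case $m = n = 0$.
So Theorem~\ref{thm:cisinski} applies with $I = J$.

By Lemma~\ref{lem:J}, an inner fibration between cubical quasicategories lifts against $S$ as soon as it lifts against $\delta_0$ and $\delta_1$.
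Every map $X \to \Box^0$ lifts against these two maps, because they have retractions.
This identifies the fibrant objects and the fibrations between them.
\end{proof}

A model structure is determined by its cofibrations and fibrant objects \cite[Prop.~E.1.10]{Joy09}, so this is the cubical Joyal model structure of \cite{DKLS24}.
From now on, $\cSet$ carries it unless we say otherwise.

\section{Comparison with simplicial sets}\label{sec:comparison}

The aim of this section is the following.

\begin{theorem}\label{thm:comparison}
The adjunction $T \dashv U$ is a Quillen equivalence between the cubical Joyal and Joyal model structures.
\end{theorem}

We first show that the adjunction is Quillen, and then construct a homotopy inverse of $T$.

\begin{proposition}\label{prop:T}
The functor $T$ is left Quillen.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:JT} and Theorem~\ref{thm:model}, it suffices to show that $T$ sends the maps $\delta_e$ and the inner open box inclusions to trivial cofibrations.

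Triangulating a homotopy from $\const_0$ to $\id_J$ shows that $TJ$ is weakly contractible.
The category $\tau_1 J$ is a groupoid, since any labelling of the vertices of $\Box^2$ by $0$ and $1$ is a square of $J$.
So $TJ$ is weakly equivalent to a point by (J2), and $T\delta_e$ is a trivial cofibration.

For the inner open box inclusions we take $\eps = 1$, the other case being dual.
By Proposition~\ref{prop:JT} and \eqref{eq:boxes}, we must solve lifting problems for
\[ (\{0\} \to \Delta^1) \px (T\bd\Box^{n-1} \to (\Delta^1)^{n-1}), \qquad n \geq 2, \]
against an inner fibration between quasicategories, given that $\Delta^1 \times \{(0,\dots,0)\}$ is sent to a degenerate edge.
A simplex of $(\Delta^1)^{n-1}$ outside $T\bd\Box^{n-1}$ has no constant coordinate, so it has positive dimension and starts at $(0,\dots,0)$.
Attaching these simplices in order of dimension reduces us to problems for
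\[ (\{0\} \to \Delta^1) \px (\bd\Delta^k \to \Delta^k), \qquad k \geq 1, \]
in which $\Delta^1 \times \{0\}$ is sent to a degenerate edge.
This map attaches the simplices $(0,0), \dots, (0,j), (1,j), \dots, (1,k)$ along the horns $\Lambda^{k+1}_j$, for $j = k, \dots, 0$ in turn.
The horns with $j > 0$ are inner.
The last one has $\Delta^1 \times \{0\}$ as its edge $01$, so (J3) applies to it.
\end{proof}

Define colimit-preserving functors $L \colon \sSet \to \cSet$ and $M \colon \cSet \to \cSet$ by their values on representables:
\[ L\Delta^n = N[n], \qquad M\Box^n = N([1]^n). \]
Note that $LX$ has the same vertices as $X$.
For a preorder $P$, the cubical set $L\NS P$ is the colimit of $N[k]$ over all monotone maps $x \colon [k] \to P$.
There is thus a map $\lambda_P \colon L\NS P \to NP$, natural in $P$.

\begin{lemma}\label{lem:mono}
The functors $L$ and $M$ preserve monomorphisms.
For a subcomplex $X \subseteq \Delta^n$, the subcomplex $LX \subseteq N[n]$ consists of the cubes whose vertices span a simplex of $X$.
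\end{lemma}

\begin{proof}
The complex $X$ is the colimit of the poset of faces $\sigma \subseteq [n]$ that it contains, so $LX$ is the colimit of the nerves $N\sigma$.
A cube of $N[n]$ that lies in one of these nerves lies in a least one, given by its set of vertices.
Hence the colimit is the union.
In the same way, $M\bd\Box^n$ is the union in $N([1]^n)$ of the nerves of the proper faces, since the vertices of any cube lie in a least face.
So $L$ and $M$ send boundary inclusions, and hence all monomorphisms, to monomorphisms.
\end{proof}

\begin{lemma}\label{lem:lambda}
For every preorder $P$, the map $\lambda_P$ is a weak equivalence.
\end{lemma}

\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:criterion}.
Every cube of $L\NS P$ is represented by some $x \colon [k] \to P$ and a surjective monotone map $[1]^m \to [k]$, and then has the same vertices as $x$.
So $(L\NS P)_{\geq p} = L\NS(P_{\geq p})$, and we may assume that $p \leq y$ for all $y \in P$.

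For $x \colon [k] \to P$, let $x^+ \colon [k+1] \to P$ be the sequence $(p, x_0, \dots, x_k)$.
Consider the composite
\[ \Box^1 \otimes N[k] \longrightarrow N[k+1] \xrightarrow{\ Lx^+\ } L\NS P, \]
whose first map is given by $(0,j) \mapsto 0$ and $(1,j) \mapsto j+1$.
These composites are natural in $x$, so they assemble to a homotopy from $\const_p$ to the identity of $L\NS P$.
It is stationary at $p$, because the simplex $(p,p)$ is degenerate.
\end{proof}

\begin{proposition}\label{prop:L}
The functor $L$ is left Quillen.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lambda}, $L\NS E$ is weakly equivalent to $J$, so $L$ sends $\{0\} \to \NS E$ to a trivial cofibration.
By Proposition~\ref{prop:JT} and (J1), it remains to show that $A = L\Lambda^n_k \to N[n]$ is inner anodyne for $0 < k < n$.
We use Theorem~\ref{thm:criterion} once more.

By Lemma~\ref{lem:mono}, $A$ consists of the cubes that miss some vertex other than $k$.
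For $p > 0$, the complex $A_{\geq p}$ is therefore the whole nerve of $\{p, \dots, n\}$, in which $p$ is initial.
For $p = 0$, consider the homotopy on $N[n]$ given by
\[ (0,j) \mapsto \min(j,k), \qquad (1,j) \mapsto j. \]
It adds at most $k$ to the vertex set of a cube, so it restricts to $A$.
It is stationary at $0$, and it starts at a map into $N[k]$, which lies in $A$ because $k < n$.
So $0$ is initial in $A$ by Lemma~\ref{lem:initial}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The natural maps
\[ LT\Box^n = L\NS([1]^n) \xrightarrow{\ \lambda\ } N([1]^n) \longleftarrow \Box^n \]
are weak equivalences by Lemma~\ref{lem:lambda} and Corollary~\ref{cor:cube}.
They extend by colimits to natural transformations $LT \Rightarrow M \Leftarrow \id$, which are weak equivalences by Lemma~\ref{lem:cells}.

For the other composite, consider the counit $TNP \to \NS P$ of $T \dashv U$, which is natural in the poset $P$.
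For $P = [1]^n$, it is a retraction of the triangulation of $\Box^n \to N([1]^n)$.
It is thus a weak equivalence by Corollary~\ref{cor:cube} and Proposition~\ref{prop:T}.
The poset $[n]$ is a retract of $[1]^n$, by including a maximal chain and summing coordinates.
So the counit $TL\Delta^n = TN[n] \to \Delta^n$ is a weak equivalence too.
By Lemma~\ref{lem:cells}, it extends to a natural weak equivalence $TL \Rightarrow \id$.

All objects are cofibrant, so the left Quillen functors $T$ and $L$ preserve weak equivalences.
We have shown that they induce inverse equivalences of homotopy categories.
Hence $T$ is a Quillen equivalence \cite[Prop.~1.3.13]{Hov99}.
\end{proof}

\begin{remark}
In \cite{DKLS24}, fibrations between fibrant objects are described using, in place of $J$, the complex $K$ formed by an edge $0 \to 1$ and two squares exhibiting a left and a right inverse of it.
That description follows from ours.
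The realization of $TK$ is a disc and $\tau_1 K$ is a groupoid.
By (J2) and Theorem~\ref{thm:comparison}, the maps $\{e\} \to K$ are therefore trivial cofibrations.

Conversely, factor the evident map $K \to J$ as an inner anodyne map $K \to K'$ followed by an inner fibration.
Then $K' \to \Box^0$ is a trivial fibration.
Since $K' \to J$ is bijective on vertices and cubes of $J$ are determined by their vertices, $K' \to J$ is a trivial fibration as well, and so has a section.
If an inner fibration lifts against $\{e\} \to K$, we solve a lifting problem for $\delta_e$ by lifting over $K$, extending over $K'$, and restricting along the section.
\end{remark}

\section{Mapping spaces and DK-equivalences}\label{sec:DK}

It remains to describe the weak equivalences between fibrant objects.

\begin{definition}
Let $X$ be a cubical quasicategory.
Its \emph{homotopy category} is $\Ho X = \tau_1 X$.
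For vertices $x$ and $y$, the \emph{mapping space} $\Map_X(x,y)$ is the fibre of $X^{\Box^1} \to X^{\bd\Box^1}$ over $(x,y)$.
A map $f \colon X \to Y$ of cubical quasicategories is a \emph{DK-equivalence} if $\Ho f$ is an equivalence of categories and every map $\Map_X(x,y) \to \Map_Y(fx,fy)$ is a homotopy equivalence.
\end{definition}

\begin{theorem}\label{thm:DK}
A map between cubical quasicategories is a weak equivalence if and only if it is a DK-equivalence.
\end{theorem}

An $n$-cube of $\Map_X(x,y)$ is an $(n+1)$-cube of $X$ that is constant at $x$ on the face $F_0 = \Box^n \otimes \{0\}$ and constant at $y$ on the face $F_1 = \Box^n \otimes \{1\}$.
For a map $q \colon X \to Y$, a lifting problem for $b_n$ against the induced map of mapping spaces is thus a lifting problem for $b_{n+1}$ against $q$ whose top map is constant on $F_0$ and on $F_1$.
Likewise, a problem for $\sqcap^n_{i,\eps}$ becomes one for $\sqcap^{n+1}_{i,\eps}$, and the critical edge of the latter lies in the constant face $F_{1-\eps}$.
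So trivial fibrations induce trivial fibrations of mapping spaces, and inner fibrations induce Kan fibrations.
In particular, mapping spaces are Kan complexes.

\begin{lemma}\label{lem:boundaries}
Let $q \colon X \to Y$ be an inner fibration between cubical quasicategories that induces trivial fibrations on all mapping spaces.
Then $q$ lifts against $b_{n+1}$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
Consider a lifting problem $(u \colon \bd\Box^{n+1} \to X,\ v \colon \Box^{n+1} \to Y)$.
We reduce it to one in which the top map is constant on $F_1$ and unchanged on $F_0$.

To do so, we build a homotopy $h \colon \Box^1 \otimes \bd\Box^{n+1} \to X$ with $h_0 = u$.
On $F_0$, take the constant homotopy.
By Corollary~\ref{cor:cube}, $u|_{F_1}$ extends to $N([1]^n)$.
This nerve has a homotopy from the identity to the constant map at the last vertex, stationary at that vertex.
Composing and restricting defines $h$ on $F_1$.

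Every remaining face $G$ of $\Box^{n+1}$ has positive dimension and has its first vertex in $F_0$, where $h$ is stationary.
So the $(1,1)$-open box $\{0\} \otimes G \cup \Box^1 \otimes \bd G$ is inner once $h$ is defined on $\bd G$.
Filling these boxes in $X$ for the proper faces, in order of dimension, completes $h$.
For $G = \Box^{n+1}$, we fill in $Y$ the box formed by $v$ and $qh$, obtaining a homotopy $k \colon \Box^1 \otimes \Box^{n+1} \to Y$.

The pair $(h_1,k_1)$ is a lifting problem of the required kind.
If $w$ solves it, then $w$ and $h$ form a $(1,0)$-open box in $X$ lying over $k$.
This box is inner, since $h$ is stationary at the last vertex.
It therefore has a filler over $k$, whose $(1,0)$-face solves $(u,v)$.

Now run the same argument with the homotopies reversed, exchanging $F_0$ with $F_1$ and first vertices with last ones.
It makes the top map constant on $F_0$ and leaves it unchanged on $F_1$.
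After both reductions we have a lifting problem for $b_n$ against a map of mapping spaces, which is solvable by hypothesis.
\end{proof}

\begin{lemma}\label{lem:full}
Let $Y'$ be a full subcomplex of a cubical quasicategory $Y$, and suppose that every vertex of $Y$ is isomorphic in $\Ho Y$ to a vertex of $Y'$.
Then $Y' \to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Suppose that $y' \cong y$ in $\tau_1 TY$.
By (J2), applied to a fibrant replacement of $TY$, the maps $y', y \colon \Delta^0 \to TY$ agree in the homotopy category of $\sSet$.
By Theorem~\ref{thm:comparison}, the maps $y', y \colon \Box^0 \to Y$ agree in the homotopy category of $\cSet$.
Since $Y$ is fibrant and $J$ is a cylinder object for $\Box^0$, there is a map $J \to Y$ sending $0$ to $y'$ and $1$ to $y$.

Choose such a map, with $y' \in Y'$, for each vertex $y$ outside $Y'$.
Let $Y''$ be the union of $Y'$ with all vertices of $Y$.
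The chosen maps and the projection $J \otimes Y' \to Y'$ define a map $J \otimes Y'' \to Y$.
Together with the identity on $\{1\} \otimes Y$, it extends along the trivial cofibration $\delta_1 \pp (Y'' \to Y)$ to a map $H \colon J \otimes Y \to Y$.
The restriction of $H$ to $\{0\} \otimes Y$ sends all vertices into $Y'$, so it lands in $Y'$ by fullness.
Thus $H$ exhibits $Y'$ as a deformation retract of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DK}]
Let $f \colon X \to Y$ be a weak equivalence between cubical quasicategories.
Then $\Ho f = \tau_1 Tf$ is an equivalence by Proposition~\ref{prop:T} and (J1).
The mapping space functor on bipointed cubical sets preserves trivial fibrations.
By Ken Brown's lemma \cite[Lem.~1.1.12]{Hov99}, it sends weak equivalences between fibrant objects to weak equivalences of the model structure of Example~\ref{ex:kan}.
So $f$ is a DK-equivalence.

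Conversely, let $f$ be a DK-equivalence.
Factor it as an inner anodyne map $j \colon X \to X'$ followed by an inner fibration $q \colon X' \to Y$.
The map $j$ is bijective on vertices, and it is a DK-equivalence by the first part.
Hence $q$ is a DK-equivalence.
The maps that $q$ induces on mapping spaces are Kan fibrations and homotopy equivalences, so they are trivial fibrations by Example~\ref{ex:kan}.

Let $Y'$ be the full subcomplex of $Y$ on the vertices in the image of $q$.
By Lemma~\ref{lem:boundaries}, $X' \to Y'$ is a trivial fibration.
By Lemma~\ref{lem:full}, $Y' \to Y$ is a weak equivalence.
So $f$ is a composite of three weak equivalences.
\end{proof}

\begin{remark}
The homotopy category is presented in \cite{DKLS24} by edges modulo squares with two opposite sides degenerate.
This agrees with our definition.
Choose an inner anodyne map $TX \to W$ to a quasicategory.
Its adjoint $X \to UW$ is a weak equivalence by Theorem~\ref{thm:comparison}, so Theorem~\ref{thm:DK} gives
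\[ \pi_0\Map_X(x,y) \cong \pi_0\Map_{UW}(x,y) = (\tau_1 W)(x,y) = (\tau_1 X)(x,y). \]
It does not matter which pair of opposite sides is taken to be degenerate, since reversing the order of coordinates is an automorphism of $\Box$ that preserves cubical quasicategories and $\tau_1$.
\end{remark}

\begin{thebibliography}{DKLS24}

\bibitem[Cam23]{Cam23}
T.~Campion, \emph{Cubical sites as Eilenberg--Zilber categories}, preprint, 2023, arXiv:2303.06206.

\bibitem[Cis06]{Cis06}
D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DKLS24]{DKLS24}
B.~Doherty, K.~Kapulkin, Z.~Lindsey, and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, Mem. Amer. Math. Soc. \textbf{297} (2024), arXiv:2005.04853.

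\bibitem[DKM23]{DKM23}
B.~Doherty, K.~Kapulkin, and Y.~Maehara, \emph{Equivalence of cubical and simplicial approaches to $(\infty,n)$-categories}, Adv. Math. \textbf{416} (2023), arXiv:2106.09428.

\bibitem[Doh23]{Doh23}
B.~Doherty, \emph{Cubical models of higher categories without connections}, J. Pure Appl. Algebra \textbf{227} (2023), arXiv:2207.03636.

\bibitem[Doh24]{Doh24}
B.~Doherty, \emph{Symmetry in the cubical Joyal model structure}, 2024, arXiv:2409.13842.

\bibitem[GM03]{GM03}
M.~Grandis and L.~Mauri, \emph{Cubical sets and their site}, Theory Appl. Categ. \textbf{11} (2003), 185--211.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs, vol.~63, American Mathematical Society, 1999.

\bibitem[HR22]{HR22}
P.~Hackney and M.~Rovelli, \emph{Induced model structures for higher categories}, Proc. Amer. Math. Soc. \textbf{150} (2022), arXiv:2102.01104.

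\bibitem[Joy02]{Joy02}
A.~Joyal, \emph{Quasi-categories and Kan complexes}, J. Pure Appl. Algebra \textbf{175} (2002), 207--222.

\bibitem[Joy09]{Joy09}
A.~Joyal, \emph{The theory of quasi-categories and its applications}, course notes, Centre de Recerca Matem\`atica, Barcelona, 2008--2009.

\bibitem[JT07]{JT07}
A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math., vol.~431, American Mathematical Society, 2007, pp.~277--326.

\bibitem[KV20]{KV20}
K.~Kapulkin and V.~Voevodsky, \emph{A cubical approach to straightening}, J. Topol. \textbf{13} (2020), 1682--1700.

\bibitem[SW21]{SW21}
T.~Streicher and J.~Weinberger, \emph{Simplicial sets inside cubical sets}, Theory Appl. Categ. \textbf{37} (2021), arXiv:1911.09594.

\end{thebibliography}

\end{document}
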